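\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Lichtenbaum duality and the Tate conjecture]
{The Tate conjecture in terms of Lichtenbaum duality for surfaces in $\PP^3$}
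\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Wittenberg proved that the Brauer group detects zero-cycles $\ell$-adically ($\ell\ne p$) on a $p$-adic surface whose Albanese variety has potentially good reduction, provided that the components of a special fiber satisfy the Tate conjecture. We prove a converse. If the conclusion holds for smooth surfaces in $\PP^3$, even up to a bounded exponent, then the Tate conjecture for divisors holds for all surfaces over finite fields of characteristic $p$. The proof turns a transcendental class on a surface over a finite field into an explicit character of the Chow group of a $p$-adic hypersurface. The same construction shows unconditionally that the duality has no uniform version with finite coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a finite extension of $\Q_p$ and $\ell$ is a prime different from $p$. Smooth projective varieties are assumed to be geometrically connected. For such a variety $X$ over $K$, evaluation of Brauer classes at closed points gives the Brauer--Manin pairing
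\begin{equation}
\CH_0(X)\times \Br(X)\to \Q/\Z. \tag{BM}
\end{equation}
By a theorem of Lichtenbaum \cite{Li}, both kernels of (BM) vanish for curves. To determine them in higher dimension is a basic problem in the arithmetic of zero-cycles \cite{CT}. If $X$ has a regular proper model, the right kernel is the Brauer group of the model \cite{CTS,SS2}. The left kernel contains all divisible elements, so one studies its image
\[
L_\ell(X)\subset \varprojlim_i \CH_0(X)/\ell^i ,
\]
which is a finite group.

Let $X$ be a surface. Parimala and Suresh \cite{PS} found examples with $L_2(X)\neq0$; their Albanese varieties have bad reduction. When the Albanese variety has potentially good reduction, S.~Saito \cite{Sa} proved $L_\ell(X)=0$ if $H^2(X,\OO_X)=0$. Esnault and Wittenberg \cite{EW} replaced the condition on $H^2$ by the Tate conjecture for the components of the special fiber of a normal crossings model. Under essentially the same hypotheses, Krishna and Rathore \cite{KR} proved the vanishing of
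\[
H^3_{\mathrm{nr}}(X,\Z_\ell(2)):=\varprojlim_i H^3_{\mathrm{nr}}(X,\mu_{\ell^i}^{\otimes2}),
\]
and they left open how far the hypothesis on the special fiber can be weakened.

The Tate conjecture is a statement with rational coefficients, while $L_\ell(X)$ is finite. One might therefore hope to dispense with the conjecture, at least for simply connected surfaces. We show that this cannot be done without proving it.

\begin{theorem}[see Theorem \ref{main}]
The Tate conjecture for divisors holds for all smooth projective surfaces over finite fields of characteristic $p$ if and only if $L_\ell(X)=0$ for all smooth surfaces $X\subset\PP^3$ over finite unramified extensions of $K$. It is even enough that a single positive integer annihilates all these groups.
\end{theorem}

We prove only the equivalence, and neither of its two sides. The surfaces over finite fields are not assumed to lift to characteristic $0$.

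That non-algebraic classes on the special fiber can obstruct duality is visible in the work of Esnault and Wittenberg, who also give a counterexample over strictly local fields. Our task is to make an arbitrary non-algebraic Tate class $t$, on an arbitrary surface $Y$, produce an actual obstruction. By the Kummer-theoretic method of Bashmakov and Ribet \cite{Ba,Ri}, we find a member $D$ of a Lefschetz pencil on $Y$ and a character $\psi$ of $\Pic(D)$ which kills the divisors coming from $Y$ but not $t|_D$. We then lift an affine equation $F(u,x,y)=0$ of $Y$, with $D$ lying over $u=0$, and substitute
\[
u=\frac{w^n}{(w-\pi)^{n-1}},
\]
where $\pi$ is a uniformizer and $n$ annihilates $\psi$. This substitution is totally ramified over $u=0$, which lets $\psi$ define a character of the Chow group of the resulting projective surface. It reduces to $u=w$ modulo $\pi$, so $Y$ survives in the reduction. A Brauer class inducing the character would then force $\psi(t|_D)=0$.

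Applied to transcendental classes which are not Tate classes, the construction gives an unconditional result.

\begin{theorem}[see Theorem \ref{finite}]
There are an integer $d$ and a power $n$ of $\ell$ with the following property. For every power $N\ge n$ of $\ell$, some smooth surface $X\subset\PP^3$ of degree $d$ over a finite unramified extension of $K$ carries a zero-cycle which has class $0$ in $H^4(X,\mu_N^{\otimes2})$ and is not divisible by $n$ in $\CH_0(X)$.
\end{theorem}

\section{Preliminaries}

Cohomology of schemes is \'etale. A bar denotes base change to an algebraic closure, and $M\{\ell\}$ is the $\ell$-primary torsion of an abelian group $M$.

\subsection{The left kernel: basic properties}

Let $X$ be a smooth projective surface over $K$. After a birational modification, which does not affect (BM), it has a regular projective model whose reduced special fiber has simple normal crossings \cite{CP}, \cite[\S2]{BMP}. By Saito and Sato \cite{SS1}, the degree zero part of $\CH_0(X)$ is then the direct sum of a finite $\ell$-group $\Phi$ and an $\ell$-divisible group.

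\begin{lemma}\label{dual}
The group $L_\ell(X)$ is finite and is Pontryagin dual to the cokernel of
\[
\Br(X)\{\ell\}\to \Hom(\CH_0(X),\Q/\Z)\{\ell\}.
\]
\end{lemma}

\begin{proof}
The classes in $\Br(K)\{\ell\}$ induce all characters of $\ell$-power order that factor through the degree. Hence the cokernel equals that of $\Br(X)\{\ell\}\to\Hom(\Phi,\Q/\Z)$. Its dual is the subgroup $\Phi_0\subset\Phi$ orthogonal to $\Br(X)\{\ell\}$. An element of the left kernel of (BM) has degree zero, and its component in $\Phi$ lies in $\Phi_0$. Conversely $\Phi_0$ is orthogonal to the whole torsion group $\Br(X)$. Thus $L_\ell(X)\cong\Phi_0$.
\end{proof}

For a power $N$ of $\ell$, Poincar\'e duality and local duality give a perfect pairing of finite groups
\begin{equation}\label{PD}
H^4(X,\mu_N^{\otimes2})\times H^2(X,\mu_N)\to\Z/N .
\end{equation}
It is compatible with (BM) through the cycle class map and the surjection $H^2(X,\mu_N)\to\Br(X)[N]$. In particular $L_\ell(X)=0$ if the map
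\begin{equation}\label{cycle}
\varprojlim_i\CH_0(X)/\ell^i\to H^4(X,\Z_\ell(2))
\end{equation}
is injective. We use the following consequences of the results recalled in the introduction.

\begin{theorem}[{\cite[Theorem A]{EW}, \cite[Theorem 1.1]{KR}}]\label{known}
Assume the Tate conjecture for divisors on smooth projective surfaces over finite fields of characteristic $p$. If the Albanese variety of $X$ has potentially good reduction, then \eqref{cycle} is injective and $H^3_{\mathrm{nr}}(X,\Z_\ell(2))=0$.
\end{theorem}

\subsection{Residues and evaluation}

For purity of the Brauer group and functoriality of residues we refer to \cite[Chapter 3]{CTSk}. Only torsion of order invertible on the scheme will occur. Residues are normalized so that the invariant of a Brauer class of a local field is the value of its residue at Frobenius. The next lemma is the method of Colliot-Th\'el\`ene and Saito \cite{CTS}.

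\begin{lemma}\label{eval}
Let $\mathcal W$ be a regular integral scheme, flat and of finite type over $\OO_K$, and let $\alpha\in\Br(\mathcal W_K)\{\ell\}$. Let $E$ be a component of the reduced special fiber, and let $q$ be a regular closed point of $E$ lying on no other component. Then there is a closed point $z\in\mathcal W_K$, with residue field $L$, such that:
\begin{enumerate}[(i)]
\item $z$ specializes to $q$, the residue field of $\OO_L$ is that of $q$, and a local equation of $E$ restricts to a uniformizer of $L$;
\item $\inv_L\alpha(z)=(\partial_E\alpha)(\mathrm{Frob}_q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complete a local equation of $E$ to a regular system of parameters at $q$, and divide $\OO_{\mathcal W,q}$ by the remaining parameters. The quotient is a discrete valuation ring, and is the local ring of a flat quasi-finite $\OO_K$-scheme at a point of its special fiber. Since $\OO_K$ is Henselian, it is finite over $\OO_K$. This gives (i). The residue $\partial_E\alpha$ is unramified at $q$ by purity, and (ii) is the functoriality of residues.
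\end{proof}

By Chebotarev's theorem, $\partial_E\alpha$ is determined by the values in (ii), with $q$ running through the closed points of any dense open subset of $E$.

\subsection{Pencils}\label{pencil}

Let $Y$ be a smooth projective surface over a finite field $k$ of characteristic $p$. After a finite extension of $k$, choose a Lefschetz pencil on $Y$ with $k$-rational base points \cite[XVII]{SGA7}. Let $\widetilde Y$ be the blow-up at the base points and $u:\widetilde Y\to\PP^1$ the resulting fibration. Let $B\subset\A^1$ be a dense open subset over which $u$ is smooth, and put $\cC=u^{-1}(B)$.

The generic fiber is smooth, so $k(Y)=k(u,x,y)$ for some functions $x,y$. Let $F\in k[u,x,y]$ be the irreducible polynomial relating them. After shrinking $B$, these functions define a finite morphism
\[
\rho=(u,(x:y:1)):\cC\to B\times\PP^2,
\]
birational onto its image. Choose a nowhere dense closed subset $\Delta_0$ of the image which contains all its points outside $B\times\A^2$, and over whose complement $\rho$ is an isomorphism. Put $\Delta=\rho^{-1}(\Delta_0)$. Shrinking $B$ again, we assume that every component of $\Delta$ is finite and surjective over $B$. Then
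\[
Y^\circ:=\rho(\cC\setminus\Delta)\cong\cC\setminus\Delta
\]
is open in the hypersurface $\{F=0\}\subset\A^3$ and smooth over $B$. These data are preserved by finite extensions of $k$.

\begin{definition}
Let $D$ be the fiber of $\cC$ over a point of $B(k)$, viewed also as a curve on $Y$. A homomorphism $\psi:\Pic(D)\to\Q/\Z$ is \emph{admissible} if it vanishes on the image of $\Pic(\cC)$ and on every closed point of $D\cap\Delta$.
\end{definition}

Since $\Br(D)=0$, we have $H^2(D,\mu_N)=\Pic(D)/N$ for every power $N$ of $\ell$. Hence $\psi(t|_D)$ is defined for $t\in H^2(Y,\mu_N)$ whenever $N\psi=0$.

\section{Main Theorem}

\begin{theorem}\label{main}
Let $\mathcal S$ be the class of smooth surfaces in $\PP^3$ over finite unramified extensions of $K$. The following statements are equivalent.
\begin{enumerate}[(a)]
\item For every smooth projective surface $Y$ over a finite field of characteristic $p$, the Galois invariants of $H^2(\ov Y,\Q_\ell(1))$ are spanned by divisor classes.
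\item $L_\ell(X)=0$ for every smooth projective surface $X$ over a finite extension of $K$ whose Albanese variety has potentially good reduction.
\item $H^3_{\mathrm{nr}}(X,\Z_\ell(2))=0$ for all $X\in\mathcal S$.
\item $L_\ell(X)=0$ for all $X\in\mathcal S$.
\item Some positive integer annihilates $L_\ell(X)$ for all $X\in\mathcal S$.
\end{enumerate}
\end{theorem}

The new implication is (e)$\Rightarrow$(a).

\subsection{Reduction to two propositions}

Call $\bar t\in H^2(\ov Y,\Z_\ell(1))$ \emph{transcendental} if its image in $H^2(\ov Y,\Q_\ell(1))$ is not in the span of the divisor classes.

\begin{proposition}[proved in \S\ref{pfA}]\label{A}
Let $Y$ be as in \S\ref{pencil}, and let $\bar t$ be transcendental. There is an integer $e\ge0$ with the following property. Let $n>\ell^e$ be a power of $\ell$, let $k_1/k$ be finite, and let $t_1\in H^2(Y_{k_1},\mu_n)$ have geometric image $\bar t \bmod n$. Then, over some finite extension $k'$ of $k_1$, there are a fiber $D$ and an admissible character $\psi$ of $\Pic(D)$ such that $n\psi=0$ and $\psi(t_1|_D)$ has order $n/\ell^e$.
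\end{proposition}

\begin{proposition}[proved in \S\S\ref{construction}--\ref{notBrauer}]\label{B}
Let $Y$ be as in \S\ref{pencil}, with $k$ the residue field of $K$. Let $n>1$ be a power of $\ell$, and let $\psi$ be an admissible character of $\Pic(D)$ with $n\psi=0$. Then there are a smooth surface $X\subset\PP^3_K$ and a homomorphism $\chi:\CH_0(X)\to\Q/\Z$ with $n\chi=0$ having the following property.

If $j\in\Z$, if $N\ge n$ is a power of $\ell$, and if $j\chi$ is induced by an element of $\Br(X)[N]$, then
\[
j\,\psi(t|_D)=0\qquad\text{for all }t\in H^2(Y,\mu_N).
\]
One can take $X$ of degree $n\deg F$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
A smooth surface in $\PP^3$ has trivial Albanese variety. So Theorem \ref{known} gives (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c), and (b)$\Rightarrow$(d)$\Rightarrow$(e) is clear. For (c)$\Rightarrow$(d) we use the exact sequences of Bloch and Ogus \cite{BO}
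\[
H^3(X,\mu_N^{\otimes2})\to H^3_{\mathrm{nr}}(X,\mu_N^{\otimes2})\to\CH_0(X)/N\to H^4(X,\mu_N^{\otimes2}).
\]
All terms are finite, so the inverse limit over $N=\ell^i$ is exact. Thus (c) makes \eqref{cycle} injective.

Assume that (e) holds with the integer $j$, and that (a) fails for $Y/k$. Then there is a Galois invariant transcendental class $\bar t$. Enlarge $k$ so that it contains the residue field of $K$ and the data of \S\ref{pencil} exist. Since $k$ has cohomological dimension $1$, the class $\bar t$ comes from some $t\in H^2(Y,\Z_\ell(1))$.

Take $e$ from Proposition \ref{A} and a power $n$ of $\ell$ with $n/\ell^e>j$. Applying that proposition to $t\bmod n$, we obtain $k'$, $D$ and $\psi$ with $j\psi(t|_D)\ne0$. Proposition \ref{B}, over the unramified extension of $K$ with residue field $k'$, gives $X\in\mathcal S$ and $\chi$. By (e) and Lemma \ref{dual}, the character $j\chi$ is induced by a class in $\Br(X)[N]$ for some power $N\geq n$ of $\ell$. Applying Proposition \ref{B} to $t\bmod N$ gives $j\psi(t|_D)=0$, a contradiction.
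\end{proof}

\subsection{The surface and the character}\label{construction}

We work in the situation of Proposition \ref{B}. Translating $u$, we assume that $D$ is the fiber over $u=0$. Put $D^\circ=\rho(D\setminus\Delta)$ and $P=\PP^1\times\PP^2$, the product being taken over $\OO_K$. Thus $D^\circ\subset\{0\}\times\A^2\subset P_k$.

\subsubsection{}
Define a homomorphism
\[
\Psi:Z_0(P_k)\to\Q/\Z
\]
on the group of zero-cycles by $\Psi(q)=\psi(\rho^{-1}(q))$ for closed points $q\in D^\circ$, and $\Psi(q)=0$ for all other closed points. Since $\psi$ vanishes on $D\cap\Delta$,
\begin{equation}\label{push}
\Psi(\rho_*c)=\psi(c)\qquad\text{for all }c\in Z_0(D).
\end{equation}

\begin{lemma}\label{vertical}
Let $E$ be a regular proper connected curve over $k$. Let $\epsilon:E\to P_k$ be a morphism whose image meets $D^\circ$ and lies in the closure of $\{F=0\}$.
\begin{enumerate}[(i)]
\item If $u\circ\epsilon=0$, then $\Psi(\epsilon_*\dv h)=0$ for all $h\in k(E)^\times$.
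\item If $u\circ\epsilon\ne0$, then $\Psi(\epsilon_*\dv(u\circ\epsilon))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic point of $E$ maps into $Y^\circ$. Hence there is a morphism $\tilde\epsilon:E\to\widetilde Y$ with $\rho\tilde\epsilon=\epsilon$ over $B$. In case (i) it factors through $D$. The cycle $\tilde\epsilon_*\dv h$ is then principal on $D$, and we apply \eqref{push}.

In case (ii), only the zeros of $u\circ\epsilon$ contribute. By the projection formula, their push-forward under $\tilde\epsilon$ is the intersection of the divisor $\tilde\epsilon_*E$ with $D$. Its class comes from $\Pic(\cC)$, so it is killed by $\psi$.
\end{proof}

\subsubsection{}
Let $\pi$ be a uniformizer of $K$, let $a$ be the degree of $F$ in $u$, and put $d=n\deg F$. Lift $F$ to $\widetilde F\in\OO_K[u,x,y]$ using the same monomials. Introduce a variable $w$ and put
\begin{equation}\label{subst}
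g=w-\pi,\qquad u=\frac{w^n}{g^{n-1}}=g\cdot\Big(\frac wg\Big)^n .
\end{equation}
Then $g^{a(n-1)}\widetilde F(u,x,y)$ is a polynomial in $\OO_K[w,x,y]$ of degree at most $d$. Choose $R\in\OO_K[w,x,y]$ of degree at most $d$ so that the degree $d$ homogenization of
\begin{equation}\label{equation}
G=g^{a(n-1)}\widetilde F(u,x,y)+\pi^{2an+1}R
\end{equation}
defines a smooth surface $X\subset\PP^3_K$. This is possible because the polynomials \eqref{equation} are Zariski dense in the space of all polynomials of degree at most $d$.

\begin{lemma}\label{small}
Let $(w,x,y)$ be a solution of $G=0$ with $w\ne\pi$ in a valued extension of $K$. If $|u|,|x|,|y|\le1$, then $|\widetilde F(u,x,y)|<1$.
\end{lemma}

\begin{proof}
If $|w|>1$, then $|u|=|w|>1$. If $|g|<|\pi|^2$, then $|w|=|\pi|$ and $|u|>|\pi|^{2-n}\ge1$. Hence $|w|\le1$ and $|g|\ge|\pi|^2$. Now \eqref{equation} gives $|\widetilde F(u,x,y)|\le|\pi|^{2a+1}$.
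\end{proof}

Let $X^\circ\subset X\cap\A^3$ be the open subset where $w\neq\pi$, and let
\[
r=(u,(x:y:1)):X^\circ\to P_K .
\]
For a closed point $z\in X^\circ$ with residue field $L$, the point $r(z)$ extends to a morphism $\Spec\OO_L\to P$. Let $\spe(z)\in Z_0(P_k)$ be the push-forward of the closed point, and put
\[
\chi(z)=\ord_L(g(z))\cdot\Psi(\spe(z)).
\]
Put $\chi(z)=0$ for $z\notin X^\circ$. This defines a homomorphism $\chi:Z_0(X)\to\Q/\Z$ killed by $n$. If $L$ is replaced by a finite extension $L'$, the right hand side is multiplied by $[L':L]$: the ramification index enters the first factor and the residue degree the second.

\begin{proposition}
The homomorphism $\chi$ factors through $\CH_0(X)$.
\end{proposition}

\begin{proof}
Let $\nu:Z\to X$ be the normalization of an integral curve in $X$, and let $f\in K(Z)^\times$. We must show that $\chi(\nu_*\dv f)=0$. We may assume that the curve meets $X^\circ$, so that $g\in K(Z)^\times$.

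Choose a regular proper model $\mathcal Z$ of $Z$ over $\OO_K$ on which $r\circ\nu$ extends to a morphism $r:\mathcal Z\to P$. Normalize the tame symbol so that $\partial_E\{g,f\}=g^{\ord_E f}$ when $g$ is a unit along $E$. By \cite[Proposition 1]{Ka},
\begin{equation}\label{gersten}
\sum_E\dv\big(\partial_E\{g,f\}\big)=0\quad\text{in }Z_0(\mathcal Z),
\end{equation}
where $E$ runs through the prime divisors of $\mathcal Z$. We apply $\Psi\circ r_*$ to each term.

Suppose $E$ is the closure of a closed point $z\in Z$. If $\nu(z)\in X^\circ$, then $g$ is a unit at $z$, and the contribution is $\ord_z(f)\,\chi(\nu_*z)$. Otherwise $w(z)=\pi$ or one of $w,x,y$ has a pole at $z$. Then one of $u,x,y$ has a pole at $z$, so $r(E)$ misses $D^\circ$ and the contribution is zero. The horizontal divisors therefore contribute $\chi(\nu_*\dv f)$ in total.

Suppose $E$ is vertical. Its contribution is zero unless $r(E)$ meets $D^\circ$. If it does, then $u,x,y$ are regular at the generic point of $E$, and Lemma \ref{small} shows that $r(E)$ lies in the closure of $\{F=0\}$. If $u$ vanishes on $E$, the contribution is zero by Lemma \ref{vertical}(i), applied to the normalization of $E$. If not, $u$ is a unit along $E$. By \eqref{subst}, $g/u$ is an $n$-th power in $K(Z)^\times$. Hence $\partial_E\{g,f\}$ equals $u^{\ord_Ef}$ up to an $n$-th power, and the contribution is zero by Lemma \ref{vertical}(ii).

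The assertion now follows from \eqref{gersten}.
\end{proof}

\subsection{Brauer classes inducing the character}\label{notBrauer}

We finish the proof of Proposition \ref{B}. Suppose $\alpha\in\Br(X)[N]$ induces $j\chi$. We will specialize $\alpha$ to a class on $Y\setminus D$ with residue $j\psi$ along $D$. Here unramified class field theory identifies $\psi$ with an element of $H^1(D,\Z/N)\subset H^1(D,\Q/\Z)$.

\subsubsection{A chart containing $Y^\circ$}
Consider the regular scheme
\[
\mathcal T=\Spec\OO_K[w,\tau,(1-\tau)^{-1}]/(w\tau-\pi).
\]
On it we have $g=w(1-\tau)$ and $u=w(1-\tau)^{1-n}$. Since $\pi/g=\tau/(1-\tau)$, the function $G/g^{a(n-1)}$ is regular on $\mathcal T\times\A^2$ and congruent to $\widetilde F(u,x,y)$ modulo $\pi$. The special fiber of its zero scheme is therefore the base change of $\{F=0\}\to\A^1$ by $u:\mathcal T_k\to\A^1$. By the Jacobian criterion, the zero scheme is smooth over $\mathcal T$ at the points above $Y^\circ$.

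We obtain an open subscheme $\mathcal U$ of the zero scheme, smooth over $\mathcal T$, whose special fiber is $Y^\circ\times_{\A^1}\mathcal T_k$ and whose generic fiber is open in $X^\circ$. The special fiber has two smooth components
\[
\mathcal U_\tau=\{\tau=0\}\cong Y^\circ,\qquad
\mathcal U_w=\{w=0\}\cong D^\circ\times(\A^1\setminus\{1\}),
\]
which meet transversally along $D^\circ$. Let $A\subset K(X)$ be the local ring of $\mathcal U$ at the generic point of $\mathcal U_\tau$. It is a discrete valuation ring with residue field $k(Y)$, and $u\in A$ reduces to the function $u$ on $Y$.

\subsubsection{Specialization of $\alpha$}
By \cite{CP}, there is a regular integral scheme $\mathcal X$, proper and flat over $\OO_K$, with a birational morphism $\mathcal X_K\to X$ and a morphism $\mathcal X\to\PP^1_{\OO_K}$ extending $u$. Let $\mathcal X^*$ be the complement of the fiber over the closed point $0\in\PP^1_k$.

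Let $E$ be a component of the special fiber of $\mathcal X^*$. For $q$ in a dense open subset of $E$, the point $z$ given by Lemma \ref{eval} is a point of $X^\circ$ at which $\mathcal X_K\to X$ is an isomorphism. Since $u(z)$ does not reduce to $0$, we have $\chi(z)=0$. Hence $\partial_E\alpha=0$. By purity, $\alpha$ extends to $\Br(\mathcal X^*)$.

Now let $C\neq D$ be a prime divisor of $Y$. Let $A_C\subset A$ be the inverse image of $\OO_{Y,C}\subset k(Y)$. This is a valuation ring of $K(X)$ containing $\OO_K$, so it gives a morphism $\Spec A_C\to\mathcal X$. The divisor of zeros of $u$ on $Y$ is $D$, so $u$ does not belong to the maximal ideal of $A_C$. Thus the morphism factors through $\mathcal X^*$, and $\alpha$ comes from $\Br(A_C)$.

It follows that $\alpha$ lies in the subgroup $\Br(A)\subset\Br(K(X))$, and that its image $\beta\in\Br(k(Y))[N]$ comes from $\Br(\OO_{Y,C})$ for every $C\ne D$. By purity,
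\[
\beta\in\Br(Y\setminus D)[N].
\]

\subsubsection{The residue along $D$}
As $\alpha$ is unramified along $\mathcal U_\tau$, it extends to $\mathcal U\setminus\mathcal U_w$. Let $\gamma\in H^1(\mathcal U_w,\Z/N)$ be its residue, and let $\mathrm{pr}:\mathcal U_w\to D$ be the projection.

Take a closed point $q\in\mathcal U_w$ with $\tau\neq0$, and let $z$ be as in Lemma \ref{eval}. Then $\ord_L g(z)=1$ and $\spe(z)=\rho_*\mathrm{pr}_*q$. Therefore
\[
\gamma(\mathrm{Frob}_q)=j\chi(z)=j\psi(\mathrm{pr}_*q).
\]
Chebotarev's theorem gives $\gamma=j\,\mathrm{pr}^*\psi$. Restricting to $\mathcal U_\tau$, which is transversal to $\mathcal U_w$, we get $\partial_D\beta=j\psi$.

Lift $\beta$ to $H^2(Y\setminus D,\mu_N)$ by the Kummer sequence. The Gysin sequence for $i:D\to Y$ shows that $i_*(j\psi)=0$ in $H^3(Y,\mu_N)$. Hence, for every $t\in H^2(Y,\mu_N)$,
\[
\mathrm{tr}_D(j\psi\cup t|_D)=\mathrm{tr}_Y(i_*(j\psi)\cup t)=0,
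\]
where $\mathrm{tr}_D:H^3(D,\mu_N)\to\Z/N$ and $\mathrm{tr}_Y:H^5(Y,\mu_N^{\otimes2})\to\Z/N$ are the trace maps. The group $H^2(D,\mu_N)$ is generated by classes of closed points, and on these $\mathrm{tr}_D(\psi\cup-)$ is evaluation of $\psi$ at Frobenius, up to a universal sign. So $j\psi(t|_D)=0$. Proposition \ref{B} is proved. \qed

\subsection{Proof of Proposition \ref{A}}\label{pfA}

We are free to replace $k$ by a finite extension, and $k_1$ by its compositum with it. So we assume that the N\'eron--Severi group of $\ov Y$ is generated by finitely many line bundles defined on $Y$.

\subsubsection{}
Choose a finite Galois extension of $k(B)$ containing the separable closure of $k(B)$ in the function field of each component of $\Delta$. After shrinking $B$, enlarging $k$ and choosing a component, it gives a finite \'etale covering $B'\to B$ with $B'$ geometrically connected. Every component of $\Delta\times_BB'$, with its reduced structure, is purely inseparable over $B'$.

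Let $\mathcal M$ be the finite set of line bundles on $\cC_{B'}$ consisting of the pull-backs of the chosen line bundles on $Y$, the classes of the sections given by the base points, and the classes of the components of $\Delta\times_BB'$. Fix one of these sections, say $\sigma:B\to\cC$.

Let $H$ be the lisse sheaf $R^1u_*\Z_\ell(1)$ on $B$, and put $H_0=H^1(\ov Y,\Z_\ell(1))$. Let $T$ be the largest torsion-free quotient of the cokernel of $H_0\to H$, and put $V=T\otimes\Q_\ell$. By hard Lefschetz \cite[(4.3.9)]{De2}, $V$ is the vanishing cohomology of the pencil. By the theorem of Kazhdan and Margulis \cite[(5.10)]{De1}, the image of $\pi_1(\ov B)$ is open in the symplectic group of $V$. The same is then true of $\Gamma:=\pi_1(\ov{B'})$.

For a $B$-scheme $W$ and $\Lambda=\Z/n$, $\Z_\ell$ or $\Q_\ell$, define
\[
\kappa:H^2(\cC_W,\Lambda(1))\to H^1(W,T\otimes\Lambda)
\]
as follows. Subtract the multiple of $[\sigma]$ that makes the degree on the fibers zero, apply the Leray spectral sequence to get a class in $H^1(W,H\otimes\Lambda)$, and project. This is compatible with base change in $W$.

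\begin{lemma}\label{indep}
In $H^1(\Gamma,V)$, the class $\kappa(\bar t)$ is not in the span of $\kappa(\mathcal M)$.
\end{lemma}

\begin{proof}
The curve $\ov{B'}$ is affine, so $H^1(\ov{B'},H\otimes\Q_\ell)$ is the subspace of fiber degree zero in $H^2(\ov{\cC_{B'}},\Q_\ell(1))$. If the lemma fails, then $\bar t$ differs from a $\Q_\ell$-combination of divisor classes by an element in the image of $H^1(\ov{B'},\Q_\ell)\otimes H_0$. Take the trace for $B'\to B$ and divide by the degree. We obtain a $\Q_\ell$-combination $m$ of divisor classes on $\widetilde Y_{\bar k}$ such that
\[
(\bar t-m)|_{\ov\cC}\in\mathrm{Im}\big(H^1(\ov B,\Q_\ell)\otimes H_0\to H^2(\ov\cC,\Q_\ell(1))\big).
\]
Since $B$ is open in $\A^1$, this image is pure of weight $2-1=1$. The image of $H^2(\widetilde Y_{\bar k},\Q_\ell(1))$ is pure of weight $0$. Hence $\bar t-m$ vanishes on $\ov\cC$, and is a combination of components of fibers. Pushing forward to $\ov Y$ contradicts the transcendence of $\bar t$.
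\end{proof}

In particular $V\neq0$, and $V$ is an absolutely irreducible $\Gamma$-module.

\subsubsection{}
Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $T$. A class in $H^1(\Gamma,T)$ restricts to a $\Gamma$-equivariant homomorphism $\Gamma_0\to T$.

\begin{lemma}\label{kummer}
There is $g_0\in\Gamma_0$ such that $\kappa(m)(g_0)=0$ for all $m\in\mathcal M$ and $\kappa(\bar t)(g_0)\neq0$.
\end{lemma}

\begin{proof}
The compact group $\Gamma/\Gamma_0$ has Lie algebra $\mathfrak{sp}(V)$. Hence $H^1(\Gamma/\Gamma_0,V)=0$ by Lazard's comparison theorem \cite[V, (2.4.10)]{La} and Whitehead's lemma. So $H^1(\Gamma,V)$ injects into $\Hom(\Gamma_0,V)$.

Let $c_1,\dots,c_s$ be a basis of the span of $\kappa(\mathcal M)$, and put $c_0=\kappa(\bar t)$. By Lemma \ref{indep}, the homomorphisms $c_0,\dots,c_s:\Gamma_0\to V$ are linearly independent. Their joint image spans a $\Gamma$-submodule of $V^{s+1}$. If this submodule were proper, absolute irreducibility would give a linear relation among the $c_i$. The joint image is therefore a compact subgroup spanning $V^{s+1}$, that is, a lattice. It contains an element $(v,0,\dots,0)$ with $v\ne0$.
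\end{proof}

Put $v=\kappa(\bar t)(g_0)\in T$, and define $e$ by $v\in\ell^eT\setminus\ell^{e+1}T$.

\subsubsection{}
Let $n$, $k_1$ and $t_1$ be as in the proposition. Choose cocycles on $\pi_1(B'_{k_1})$, with values in $T/n$, representing $\kappa(t_1)$ and the classes $\kappa(m)$ for $m\in\mathcal M$. These cocycles and the action on $T/n$ factor through a finite quotient. By Chebotarev's theorem, some closed point $b\in B'_{k_1}$ has a Frobenius element with the same image as $g_0$ in that quotient. Put $k'=k(b)$, and let $D\subset\cC_{k'}$ be the fiber over the image of $b$ in $B(k')$.

The Galois group of $k'$ acts trivially on the stalk of $T/n$ at $b$. Evaluation at Frobenius turns $\kappa$ into a homomorphism
\[
\kappa_b:\Pic(D)/n=H^2(D,\mu_n)\to H^1(k',T/n)=T/n
\]
with $\kappa_b(t_1|_D)=v\bmod n$ and $\kappa_b(m|_D)=0$ for all $m\in\mathcal M$.

We check that $\kappa_b$ kills the classes required for admissibility. The group $\Pic(\cC_{k'})$ is generated by the sections given by the base points, the chosen line bundles on $Y$, and the algebraically trivial line bundles on $Y_{k'}$. The first two kinds belong to $\mathcal M$. The $\ell$-adic class of a line bundle of the third kind comes from $H^1(k',H_0)$, and $H_0$ maps to zero in $T$. Finally, let $q\in D\cap\Delta$. It lies on a component of $\Delta\times_BB'$. That component is purely inseparable over $B'$, so it cuts out on $D$ the divisor $p^h[q]$ for some $h\geq0$. Since $p$ is prime to $n$, we get $\kappa_b([q])=0$.

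The element $v\bmod n$ has order $n/\ell^e$. Choose a homomorphism $\lambda:T/n\to\Q/\Z$ such that $\lambda(v)$ has the same order. Then $\psi=\lambda\circ\kappa_b$ has all the required properties. This proves Proposition \ref{A}, and with it Theorem \ref{main}. \qed

\section{A result with finite coefficients}

Suppose that \eqref{cycle} is injective for a surface $X$, and fix a power $n$ of $\ell$. By finiteness, there is a power $N$ of $\ell$ such that the class of a zero-cycle in $H^4(X,\mu_N^{\otimes2})$ determines its class in $\CH_0(X)/n$. We show that no $N$ works uniformly, even for hypersurfaces of fixed degree over fields of fixed ramification index. No conjecture is assumed here.

\begin{theorem}\label{finite}
There are an integer $d$ and a power $n$ of $\ell$ such that, for every power $N\ge n$ of $\ell$, one can find a finite unramified extension $K'/K$, a smooth surface $X\subset\PP^3_{K'}$ of degree $d$, and $z\in\CH_0(X)$ with
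\[
\mathrm{cl}(z)=0\ \text{ in }H^4(X,\mu_N^{\otimes2}),\qquad z\notin n\,\CH_0(X).
\]
\end{theorem}

\begin{proof}
Let $Y$ be the square of an ordinary elliptic curve over a finite extension $k$ of the residue field of $K$. Its second Betti number is $6$ and its geometric Picard number is $4$, so there is a transcendental class $\bar t$. Fix the data of \S\ref{pencil}, take $e$ from Proposition \ref{A}, and put $n=\ell^{e+1}$ and $d=n\deg F$.

Given $N$, choose a finite extension $k_1/k$ over which $\bar t\bmod N$ comes from a class $t\in H^2(Y_{k_1},\mu_N)$. Proposition \ref{A}, applied to $t\bmod n$, gives $k'$, $D$ and $\psi$ with $\psi(t|_D)\ne0$. Let $K'/K$ be unramified with residue field $k'$. Proposition \ref{B} gives a smooth surface $X\subset\PP^3_{K'}$ of degree $d$ and a character $\chi$ of $\CH_0(X)/n$ which is not induced by $\Br(X)[N]$.

By \eqref{PD}, a character of $\CH_0(X)/N$ that vanishes on the kernel of the cycle class map is induced by $\Br(X)[N]$. So this kernel contains an element $z$ with $\chi(z)\ne0$. Since $n\chi=0$, the class $z$ is not divisible by $n$.
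\end{proof}

\end{document}
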